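\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\m{{\mathfrak m}}
\def\f{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\title{Small Symplectic Contractions in Dimension Four:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} \ We give a short proof of the theorem of Wierzba
and Wi\'sniewski on small contractions of symplectic 4-folds. The target may
be any normal analytic space.

\tableofcontents

\section{Introduction}

\begin{defn}
A connected complex manifold $X$ is {\em symplectic} if it is equipped with a
closed holomorphic $2$-form $\sigma$ which is nondegenerate at each point.
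\end{defn}

Such a manifold has even dimension and trivial canonical bundle. A
submanifold of half the dimension on which $\sigma$ restricts to zero is
called Lagrangian. The form $\sigma$ identifies its normal bundle with its
cotangent bundle.

\begin{defn}
A {\em symplectic contraction} is a projective bimeromorphic morphism
$\f:X\to Y$ from a symplectic manifold onto a normal complex space. It is
{\em small} if no divisor is contracted.
\end{defn}

By Zariski's main theorem the fibers of $\f$ are connected, and the
exceptional locus is the union of those of positive dimension. For a small
contraction of a 4-fold this locus has dimension at most 2.

\medskip\noindent{\bf Example.}
A point of $T^*\P^2$ is a line $l\subset\C^3$ together with an endomorphism
$u$ of $\C^3$ such that $\im u\subset l\subset\ker u$. Forgetting $l$ defines
a small symplectic contraction
$$\f_0:T^*\P^2\to Y_0=\{u : u^2=0\},$$
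whose only nontrivial fiber is the zero section. Using planes instead of
lines gives a second resolution $T^*(\P^2)^*\to Y_0$. The two become
isomorphic after their zero sections are blown up, and the common exceptional
divisor is the incidence variety in $\P^2\times(\P^2)^*$.
\medskip

This example describes a neighborhood of any $\P^2$ in a symplectic 4-fold.
We recall the reason. Let $Z$ be a compact submanifold with ample conormal
bundle $N^*$, and suppose that
$$H^1(Z,T_Z\otimes S^kN^*)=H^1(Z,N\otimes S^kN^*)=0\quad\text{for }k\geq1.$$
By the criterion of Grauert and Hironaka--Rossi (\cite{Gr}, \cite{HR}, see
also \cite[3.33]{Mo82}), a neighborhood of $Z$ is then isomorphic to a
neighborhood of the zero section of $N$. A plane carries no nonzero 2-form,
so in a symplectic 4-fold it is Lagrangian and $N^*=T:=T_{\P^2}$. Put
$Q=T(-1)$. The symmetric powers of the Euler sequence give
$H^1((S^mQ)(d))=0$ for $d\geq-1$. The criterion applies because
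$$T\otimes S^kT=(S^{k+1}Q)(k+1)\oplus (S^{k-1}Q)(k+2)
\quad\text{and}\quad N=T(-3).$$

In particular, after blowing up a plane in a symplectic 4-fold $X$ one can
contract the exceptional divisor onto the dual plane. The resulting manifold
$X'$ is again symplectic, by Hartogs' theorem.

\begin{defn}
The passage from $X$ to $X'$ is the {\em Mukai flop} of the plane, see
{\rm\cite{Mu}}.
\end{defn}

Our purpose is to prove the following result.

\begin{thm}\label{main}
Let $\f:X\to Y$ be a small symplectic contraction with $\dim X=4$. The points
of $Y$ with nontrivial fiber form a discrete set. Over a neighborhood of each
of them, $\f$ is analytically isomorphic to $\f_0$ over a neighborhood of
$0\in Y_0$. In particular $\f$ admits a Mukai flop.
\end{thm}

For quasiprojective $Y$ this is due to Wierzba and Wi\'sniewski
\cite[Thm.~1.1]{WW}, who expected that assumption to be superfluous. If $\f$
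is algebraic then so is the flop, by the relative contraction theorem
\cite[3.25]{KM}. In view of the criterion above, what has to be shown is that
a nontrivial fiber $E$, with its reduced structure, is a plane.

\medskip

Section~\ref{prelim} contains three tools. We bound the number of equations
of the space of rational curves by means of Cauchy's theorem. We deduce from
Hodge symmetry that $h^2(\Omega^2_X)$ is at most the number of components of
$E$. We also show, by deforming a fiber of a ruling, that each component is
normalized by $\P^2$. The proof of \ref{main} in Section~\ref{proof} then
takes four short steps. The normalization map has no ramification curve,
because such a curve would make $h^2(\Omega^2_X)$ too large. It has no
ramification points, because the space of lines is a complete intersection.
It has no double curves, because $T_{\P^2}$ is positive. Finally, it has no
double points.

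Besides standard material and the criterion above, we quote two general
theorems, neither of which concerns symplectic manifolds: Kawamata's theorem
on rational curves in fibers (\ref{uniruled}) and Ohsawa's Hodge symmetry
(\ref{ohsawa}). The first is also used in \cite{WW}. The second takes the
place of the vanishing theorems used there. We do not need the other main
ingredients of \cite{WW}: deformations of noncompact symplectic manifolds,
the characterization of quotients of $\P^2$, the vector field dual to a
primitive of $\sigma$, the connectedness theorem, the base-point-free method
with log canonical centers, and non-normal del Pezzo surfaces.

There are other approaches, which unlike ours treat all dimensions. Cho,
Miyaoka and Shepherd-Barron \cite[Thm.~8.3]{CMSB} consider contractions of
projective symplectic manifolds and build on their characterization of
projective space. Brion and Fu \cite[Prop.~6]{BF} settle the case of an
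isolated singularity with a contracting $\C^*$-action of weight one. Recently
Li and Li \cite{LL} proved the result for all isolated algebraic
singularities, using these two papers and Odaka's theorem on hyperk\"ahler
cones. None of these results is used below. We do borrow the concluding flop
argument from \cite{WW} and \cite{CMSB}, and the use of Hodge theory in
\ref{cohomology} follows Kaledin \cite{Kal}. Other debts are recorded where
they arise. Most of the saving comes from the proofs of \ref{plane},
\ref{codim-one} and \ref{immersion}, which we have not seen elsewhere.

\section{Preliminaries}\label{prelim}

We work with complex analytic spaces. For a manifold $M$ we write
$\Hom(\P^1,M)$ for the Douady space of maps, which may be nonreduced. Its
tangent space at $f$ is $H^0(\P^1,f^*T_M)$. Throughout, $\f:X\to Y$ is a
small symplectic contraction of a 4-fold.

\subsection{Rational curves}

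The following theorem is due to Kawamata \cite[Thm.~1]{Ka91}. For this
formulation, in the analytic category, see \cite[Thm.~13.1]{Fuj}.

\begin{thm}\label{uniruled}
Let $\psi:M\to B$ be a projective morphism and $(M,\Delta)$ a klt pair such
that $-(K_M+\Delta)$ is $\psi$-ample. Then every positive-dimensional
irreducible component of a fiber of $\psi$ is covered by rational curves.
\end{thm}

This applies to $\f$ over a small Stein neighborhood of any point of $Y$.
Indeed, if $L$ is $\f$-ample then the rank one sheaf $\f_*L^{-1}$ has a
nonzero section, and we take for $\Delta$ a small multiple of the
corresponding divisor on $X$.

The dimension bound in the next statement goes back to Bogomolov and Ran
\cite{Ran}. In \cite[Sect.~2.1]{WW} the count of equations comes from
deforming the ambient manifold. We argue directly. The linear form $\tau$ in
the proof is the cosection familiar from Gromov--Witten theory, see
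\cite{KL}.

\begin{prop}\label{equations}
Let $M$ be a symplectic $4$-fold, let $f:\P^1\to M$ be nonconstant, and put
$h=h^0(f^*T_M)$. The completed local ring of $\Hom(\P^1,M)$ at $f$ is a
quotient of $\C[[t_1,\dots,t_h]]$ by an ideal with at most $h-5$ generators.
Hence $\dim_f\Hom(\P^1,M)\geq5$, and if equality holds then $\Hom(\P^1,M)$ is
a complete intersection at $f$.
\end{prop}

\begin{proof}
Write the ring as $A/I$, where $A=\C[[t_1,\dots,t_h]]$ has maximal ideal $\m$
and $I\subset\m^2$. Put $J=I/\m I$. By Riemann--Roch $h^1(f^*T_M)=h-4$, so it
suffices to embed $J^*$ in a hyperplane of $H^1(f^*T_M)$.

Choose a coordinate $z$ on $\P^1$ so that $f$ maps the disc $U_0=\{|z|<2\}$
into an open set on which $\sigma=d\alpha$, with $\alpha$ holomorphic. Let
$U_1$ be the disc $\{|z|>1/2\}\cup\{\infty\}$.

We first recall the usual obstruction map, cf.~\cite[I.2]{Kol}. Since $U_i$
is Stein and $M$ is smooth, deformations of $f|_{U_i}$ are unobstructed. So
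the universal deformation over $A/I$, restricted to $U_i$, extends to a
formal deformation $f_i$ over $A$. On $U_0\cap U_1$ the maps $f_0$ and $f_1$
agree modulo $I$. Modulo $\m I$ they therefore differ by an element
$$v\in H^0(U_0\cap U_1,f^*T_M)\otimes J,$$
whose \v Cech class is a linear map $o:J^*\to H^1(f^*T_M)$. This map is
injective. Otherwise the universal deformation would extend over $A/I'$ for
some ideal $I'\subsetneq I$, and $A/I'\to A/I$ would have a section. That
section would be surjective because $I\subset\m^2$, which is absurd.

Now pull back $\alpha$ in the direction of $z$ and consider the power series
$$a_i=\oint_{|z|=1}f_i^*\alpha\ \in A,\qquad i=0,1.$$
Differentiating under the integral and integrating by parts, we get
$$\frac{\partial a_i}{\partial t_j}=\oint_{|z|=1}
\sigma\Big(\frac{\partial f_i}{\partial t_j},
\frac{\partial f_i}{\partial z}\Big)\,dz .$$
The integrand is a power series in $t$ whose coefficients are holomorphic
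1-forms on the whole disc $U_i$. By Cauchy's theorem the integral vanishes.
Thus $a_0$ and $a_1$ are both equal to the constant $\oint f^*\alpha$. The
same first variation formula, applied modulo $\m I$, gives
$$0=a_0-a_1=\oint_{|z|=1}\sigma(v,df)\quad\text{in }J.$$
So the image of $o$ is killed by the linear form
$\tau:[w]\mapsto\oint\sigma(w,df)$ on $H^1(f^*T_M)$. Under Serre duality
$\tau$ corresponds to the section $\sigma(\,\cdot\,,df)$ of
$f^*\Omega^1_M\otimes K_{\P^1}$. This section is nonzero, as $df\neq0$ and
$\sigma$ is nondegenerate. Hence $\ker\tau$ is a hyperplane.
\end{proof}

\begin{cor}\label{isolated}
Every nontrivial fiber of $\f$ has pure dimension $2$, and the images of
these fibers form a discrete subset of $Y$.
\end{cor}

\begin{proof}
We may assume that $Y$ is Stein, so that every compact curve in $X$ is
contracted. Suppose that a component $C$ of a fiber is a curve. It is
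rational by \ref{uniruled}. Let $f:\P^1\to C$ be its normalization, chosen so
that $x=f(0)$ is a smooth point of the reduced fiber. Evaluation at $0$ maps
a neighborhood of $f$ in $\Hom(\P^1,X)$ to the exceptional locus, which has
dimension at most 2. A map near $f$ sending $0$ to $x$ has image $C$ and the
same degree as $f$, so it differs from $f$ by an automorphism of $(\P^1,0)$.
Hence $\dim_f\Hom(\P^1,X)\leq2+2$, contrary to \ref{equations}.

As fibers are connected, the nontrivial ones have pure dimension 2. They are
therefore unions of components of the exceptional locus. These components
form a locally finite family and $\f$ is proper, which gives the second
assertion.
\end{proof}

\subsection{Vanishings}\label{vanishings}

From now on we fix a nontrivial fiber
$E=\f^{-1}(y)_{\rm red}=E_1\cup\dots\cup E_r$, where the $E_i$ are its
irreducible components. We embed the germ $(Y,y)$ in an affine space and
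replace $Y$ by its intersection with a small ball centered at $y$. Then $Y$
is Stein and contractible, $X$ is embedded in some $Y\times\P^N$, and by
\ref{isolated} the map $\f$ is an isomorphism outside $E$. Topologically
$Y=X/E$, so $X$ and $E$ have the same singular cohomology. Since the fibers
of $\f$ have dimension at most 2,
\begin{equation}\label{top}
H^q(X,{\mathcal F})=0\quad
\text{for $q\geq3$ and every coherent sheaf $\mathcal F$.}
\end{equation}

We use the following theorem of Ohsawa \cite{Oh}. Other proofs are given in
\cite{OT} and \cite{De}.

\begin{thm}\label{ohsawa}
Let $M$ be a K\"ahler manifold with a smooth plurisubharmonic exhaustion
function which is strictly plurisubharmonic outside a compact set. Then
$H^q(M,\Omega^p_M)\cong\overline{H^p(M,\Omega^q_M)}$ for $p+q>\dim M$.
\end{thm}

Our $X$ is K\"ahler, and a suitable function is obtained by pulling back a
strictly plurisubharmonic exhaustion of the ball. If $p+q\geq5$ then one of
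$p$, $q$ is at least 3, so (\ref{top}) gives
\begin{equation}\label{nakano}
H^q(X,\Omega^p_X)=0\quad\text{for }p+q\geq5.
\end{equation}
For algebraic $\f$ this also follows from a theorem of Esnault and Viehweg,
see \cite[Lemma~2.10]{Kal}. Kaledin combines it with symplectic duality to
study the cohomology of fibers \cite[Thm.~2.12]{Kal}, and we do the same.

\begin{cor}\label{cohomology}
We have $\dim H^2(X,\Omega^2_X)\leq r$ and $H^1(E,\Z)=0$.
\end{cor}

\begin{proof}
Consider the spectral sequence $H^q(X,\Omega^p_X)\Rightarrow H^{p+q}(X,\C)$.
The differentials leaving $H^2(\Omega^2_X)$ vanish by (\ref{nakano}). Those
arriving there come from $H^3(\cO_X)$ and $H^2(\Omega^1_X)$. The first group
is zero by (\ref{top}). The second is zero by (\ref{nakano}), because
multiplication by $\sigma$ is an isomorphism $\Omega^1_X\cong\Omega^3_X$. So
$H^2(\Omega^2_X)$ is a subquotient of $H^4(X,\C)=H^4(E,\C)=\C^r$.

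Next, $H^1(\cO_X)\cong H^1(\Omega^4_X)=0$. Every invertible function on $X$
comes from the contractible space $Y$ and so has a logarithm. The exponential
sequence now gives $H^1(E,\Z)=H^1(X,\Z)=0$.
\end{proof}

\subsection{Surfaces containing all rational curves}

In this subsection we consider the following situation.
\begin{itemize}
\item[$(*)$] $M$ is a symplectic 4-fold, and $\Sigma\subset M$ is a reduced
compact subspace of pure dimension 2 which contains every rational curve of
$M$.
\end{itemize}
The pair $(X,E)$ satisfies $(*)$ because $Y$ is Stein. We shall also need the
results for a flop of $X$.

\begin{lem}\label{lifting}
Assume $(*)$, and let $f:\P^1\to M$ be a nonconstant map whose image meets
the smooth locus of $\Sigma$. Then every deformation $W\times\P^1\to M$ of
$f$ over a normal germ $W$ factors uniquely through the normalization of
$\Sigma$.
\end{lem}

\begin{proof}
The members of the family are nonconstant, so the family maps into $\Sigma$.
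The inverse image of the singular locus is nowhere dense in the normal space
$W\times\P^1$. Hence the universal property of normalization applies.
\end{proof}

The next statement should be compared with Kawamata's characterization of
$\P^2$ in \cite[2.2]{Ka89}.

\begin{prop}\label{plane}
Assume $(*)$. If the normalization $D$ of a component of $\Sigma$ is
projective and uniruled, then $D\cong\P^2$.
\end{prop}

\begin{proof}
Let $\pi:S\to D$ be the minimal resolution, so that $K_S$ has nonnegative
degree on every $\pi$-exceptional curve. If $S\cong\P^2$ there is no such
curve and we are done. Otherwise, by the classification of surfaces, $S$ has
a morphism onto a curve with general fiber $F\cong\P^1$, and
$-K_S\cdot F=2$. The induced map $f:F\to M$ is birational onto its image,
which meets the smooth locus of $\Sigma$.

By \ref{equations} some component of $\Hom(\P^1,M)$ through $f$ has dimension
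at least 5. In a resolution of this component take a small ball $W$ around a
point $w_0$ lying over $f$. By \ref{lifting} we get a holomorphic map
$W\times\P^1\to D$. It has generic rank 2, since otherwise all members of the
family would be reparametrizations of $f$, and these depend on only 3
parameters.

The induced meromorphic map $W\times\P^1\dashrightarrow S$ is holomorphic
outside a set of codimension at least 2. Over the complement $W^\circ$ of a
proper analytic subset of $W$ it is thus a holomorphic family of maps
$g_w:\P^1\to S$. For general $w$ the bundle $g_w^*T_S$ has at least 5
independent sections, and its sections generate it at a general point. It is
then a sum of line bundles of nonnegative degree. Writing $C$ for the class
$(g_w)_*[\P^1]$, we obtain
$$2-K_S\cdot C=h^0(g_w^*T_S)\geq5 .$$

On the other hand, choose a small disc $\Delta\subset W$ through $w_0$ with
$\Delta\setminus\{w_0\}\subset W^\circ$. The map
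$\Delta\times\P^1\dashrightarrow S$ becomes holomorphic after blowing up
points over $w_0$. The new curves are mapped to points of $D$, because the
map to $D$ was already holomorphic. Comparing the central fiber with a nearby
one gives $C\equiv F+G$, where $G$ is effective and $\pi$-exceptional. Hence
$-K_S\cdot C\leq-K_S\cdot F=2$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

We keep the notation of Section~\ref{vanishings}. Let
$\mu:P\to E\subset X$ be the normalization. By \ref{uniruled} and
\ref{plane}, the surface $P$ is a disjoint union of $r$ copies of $\P^2$. In
particular $\mu^*\sigma=0$. On the open set where $\mu$ is an immersion we
therefore have an exact sequence of vector bundles
\begin{equation}\label{normal}
0\to T_P\to\mu^*T_X\to\Omega^1_P\to0 .
\end{equation}
We are going to show that $\mu$ is an embedding.

\subsection{Ramification curves}

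\begin{prop}\label{codim-one}
The map $\mu$ is an immersion outside a finite set.
\end{prop}

\begin{proof}
The points where $\mu$ is not an immersion are the zeros of
$\mu^*\Omega^2_X\to\Omega^2_P$. Suppose that they include a curve $R$. Then
pull-back of forms is a homomorphism
$$\Omega^2_X\to\mu_*\cO_P(K_P-R).$$
It is surjective at the smooth points of $E$, so its cokernel has support of
dimension at most 1 and has no $H^2$. Its kernel has no $H^3$, by
(\ref{top}). Since $\mu$ is finite, we get a surjection
$$H^2(X,\Omega^2_X)\longrightarrow H^2(P,\cO_P(K_P-R))=H^0(P,\cO_P(R))^* .$$
The plane containing $R$ contributes at least 3 to the dimension of the last
space, and each of the other planes contributes 1. Thus
$\dim H^2(X,\Omega^2_X)\geq r+2$, contrary to \ref{cohomology}.
\end{proof}

\subsection{Ramification points}

\begin{prop}\label{immersion}
The map $\mu$ is an immersion.
\end{prop}

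\begin{proof}
Let $p\in P$. Choose a parametrized line $j:\P^1\to P$ with $j(0)=p$, such
that the image of $f=\mu\circ j$ meets the smooth locus of $E$. Let $V$ be
the germ at $j$ of the 5-dimensional manifold of parametrized lines, and let
$H$ be the germ of $\Hom(\P^1,X)$ at $f$.

Composition with $\mu$ gives a map $V\to H$. It is an embedding, because the
map of sheaves $d\mu:j^*T_P\to f^*T_X$ is injective. It is also surjective:
by \ref{lifting}, the family over the normalization of any branch of
$H_{\rm red}$ lifts to a deformation of $j$. Thus $V=H_{\rm red}$. In
particular $\dim H=5$, and $H$ is a complete intersection by \ref{equations}.

By \ref{codim-one} the sequence (\ref{normal}) is exact along a general line.
On a line, $T_P$ restricts to $\cO(2)\oplus\cO(1)$ and $\Omega^1_P$ has no
sections. So the tangent space of $H$ at a general point has dimension 5, and
$H$ is generically reduced. A complete intersection has no embedded
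components, hence $H$ is reduced. Therefore $H=V$, and comparing tangent
spaces we see that
$$d\mu:H^0(j^*T_P)\to H^0(f^*T_X)\quad\text{is bijective.}$$

Now let $v\in T_pP$ satisfy $d\mu(v)=0$. Choose a section $s$ of $j^*T_P$
with $s(0)=v$. If $z$ is the affine coordinate on $\P^1$, then $d\mu(s)/z$ is
a holomorphic section of $f^*T_X$. It comes from a holomorphic section of
$j^*T_P$, which can only be $s/z$. Hence $v=0$.
\end{proof}

\subsection{Double curves}

We compare two branches of $E$ by the leading term of their difference. A
comparison of this kind is made, for $\C^*$-equivariant maps, in
\cite[Lemma~4.3]{LL}.

\begin{prop}\label{finite}
The set $Z=\{(p,q)\in P\times P:\ p\neq q,\ \mu(p)=\mu(q)\}$ is finite.
\end{prop}

\begin{proof}
An immersion is locally injective, so $Z$ is a closed analytic subset of the
projective variety $P\times P$. Suppose that it contains an irreducible
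curve. Let $C$ be the normalization of this curve and $a,b:C\to P$ the two
projections. Both are nonconstant, since $\mu$ is finite.

For $c\in C$ let $A_c$ and $B_c$ be the images under $\mu$ of the germs of
$P$ at $a(c)$ and $b(c)$. These are smooth surface germs at the same point
$x\in X$. They are distinct, since $\mu$ is generically injective. Let
$k\geq1$ be the largest integer such that, for every $c$, all functions in
the ideal $I$ of $B_c$ restrict to functions on $A_c$ of order at least $k$
at $x$.

To $u\in I$ assign the term of degree $k$ of $u|_{A_c}$. This assignment
kills $\m_xI$. So it is a linear map from the conormal space $I/\m_xI$ of
$B_c$ to the $k$-th symmetric power of the cotangent space of $A_c$. It
depends holomorphically on $c$, since the same local equations serve for all
nearby $c$. By the choice of $k$ it is nonzero for some $c$. By
(\ref{normal}) the conormal bundle of $\mu$ is $T_P$, so we have obtained a
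nonzero homomorphism
$$b^*T_P\to a^*S^k\Omega^1_P .$$
The source is generated by global sections. The target has no nonzero
section, because the Euler sequence embeds it in a sum of copies of
$a^*\cO(-k)$. This is a contradiction.
\end{proof}

\subsection{Double points}

\begin{prop}\label{smooth}
Each component $E_i$ is isomorphic to $\P^2$.
\end{prop}

\begin{proof}
By \ref{finite} the sheaf $\mu_*\Z_P/\Z_E$ has finite support. By
\ref{cohomology} we have $H^1(E,\Z)=0$, so all its sections come from
$H^0(P,\Z)$. Thus any integer-valued function on a fiber of $\mu$ extends to
a locally constant function on $P$. Consequently distinct points of a fiber
lie in distinct planes. On each plane $\mu$ is therefore injective, and by
\ref{immersion} it is an embedding.
\end{proof}

The last step is the flop argument of \cite[Prop.~3.2]{WW} and
\cite[Lemma~8.11]{CMSB}. As in \cite[Prop.~4.4]{LL}, the flop need not be
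projective over $Y$.

\begin{prop}\label{irreducible}
The fiber $E$ is irreducible.
\end{prop}

\begin{proof}
Suppose not. Since $E$ is connected we may assume that $E_1$ meets $E_2$. The
intersection is finite by \ref{finite}. Let
$$X\longleftarrow\tilde X\stackrel{\beta}{\longrightarrow}X'$$
be the Mukai flop of $E_1$. The exceptional divisor in $\tilde X$ is the
incidence variety $G\subset E_1\times E_1^*$, on which $\beta$ is the second
projection. The fiber $E'$ over $y$ of the induced map $X'\to Y$ consists of
$E_1^*$ and the transforms of $E_2,\dots,E_r$. As $Y$ is Stein, the pair
$(X',E')$ satisfies $(*)$.

The strict transform $\tilde E_2\subset\tilde X$ is the blow-up of $E_2$
along the nonempty finite scheme $E_1\cap E_2$. Its normalization $D$ is thus
a projective rational surface, and the birational morphism $D\to E_2$
contracts a curve. In particular $D\not\cong\P^2$. On the other hand
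$\tilde E_2\cap G\subset(E_1\cap E_2)\times E_1^*$, so $\beta$ is finite on
$\tilde E_2$. It is also bimeromorphic onto the image. Hence $D$ is the
normalization of a component of $E'$, contrary to \ref{plane}.
\end{proof}

\noindent{\it Conclusion of the proof of \ref{main}.}
The first assertion was proved in \ref{isolated}. By \ref{smooth} and
\ref{irreducible} we have $E\cong\P^2$. As recalled in the Introduction, a
neighborhood of $E$ in $X$ is then isomorphic to a neighborhood of the zero
section in $T^*\P^2$. The maps $\f$ and $\f_0$ are proper, contract only this
plane, and have normal targets. So in both cases the target is the
topological quotient, with the direct image of the structure sheaf. The
isomorphism therefore descends to an isomorphism $(Y,y)\cong(Y_0,0)$
compatible with the two contractions. \qed

\begin{thebibliography}{CMSB}

\bibitem[BF]{BF} M.~Brion, B.~Fu, Symplectic resolutions for conical
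symplectic varieties, Int. Math. Res. Not. (2015); arXiv:1310.8193.

\bibitem[CMSB]{CMSB} K.~Cho, Y.~Miyaoka, N.~I.~Shepherd-Barron,
Characterizations of projective space and applications to complex symplectic
manifolds, Adv. Stud. Pure Math. 35 (2002), 1--88.

\bibitem[De]{De} J.-P.~Demailly, Cohomology of $q$-convex spaces in top
degrees, Math. Z. 204 (1990), 283--295.

\bibitem[Fuj]{Fuj} O.~Fujino, Cone and contraction theorem for projective
morphisms between complex analytic spaces, MSJ Memoirs 42 (2024). Numbering
as in arXiv:2209.06382.

\bibitem[Gr]{Gr} H.~Grauert, \"Uber Modifikationen und exzeptionelle
analytische Mengen, Math. Ann. 146 (1962), 331--368.

\bibitem[HR]{HR} H.~Hironaka, H.~Rossi, On the equivalence of imbeddings of
exceptional complex spaces, Math. Ann. 156 (1964), 313--333.

\bibitem[Kal]{Kal} D.~Kaledin, Symplectic singularities from the Poisson
point of view, J. reine angew. Math. 600 (2006), 135--156.

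\bibitem[Ka89]{Ka89} Y.~Kawamata, Small contractions of four dimensional
algebraic manifolds, Math. Ann. 284 (1989), 595--600.

\bibitem[Ka91]{Ka91} Y.~Kawamata, On the length of an extremal rational
curve, Invent. Math. 105 (1991), 609--611.

\bibitem[KL]{KL} Y.-H.~Kiem, J.~Li, Localizing virtual cycles by cosections,
J. Amer. Math. Soc. 26 (2013), 1025--1050.

\bibitem[Kol]{Kol} J.~Koll\'ar, Rational Curves on Algebraic Varieties,
Springer, 1996.

\bibitem[KM]{KM} J.~Koll\'ar, S.~Mori, Birational Geometry of Algebraic
Varieties, Cambridge University Press, 1998.

\bibitem[LL]{LL} D.~Li, Y.~Li, Isolated symplectic singularities admitting
symplectic resolutions, arXiv:2611.04630.

\bibitem[Mo]{Mo82} S.~Mori, Threefolds whose canonical bundles are not
numerically effective, Ann. of Math. 116 (1982), 133--176.

\bibitem[Mu]{Mu} S.~Mukai, Symplectic structure of the moduli space of
sheaves on an abelian or K3 surface, Invent. Math. 77 (1984), 101--116.

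\bibitem[Oh]{Oh} T.~Ohsawa, A reduction theorem for cohomology groups of very
strongly $q$-convex K\"ahler manifolds, Invent. Math. 63 (1981), 335--354;
addendum, 66 (1982), 391--393.

\bibitem[OT]{OT} T.~Ohsawa, K.~Takegoshi, Hodge spectral sequence on
pseudoconvex domains, Math. Z. 197 (1988), 1--12.

\bibitem[Ran]{Ran} Z.~Ran, Hodge theory and deformations of maps, Compositio
Math. 97 (1995), 309--328.

\bibitem[WW]{WW} J.~Wierzba, J.~A.~Wi\'sniewski, Small contractions of
symplectic 4-folds, Duke Math. J. 120 (2003), 65--95. Numbering as in the
arXiv version.

\end{thebibliography}

\end{document}
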